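# A Cu-Valued Bivariant Theory for the Cuntz Semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosa, Tornetta and Zacharias asked whether their bivariant Cuntz semigroup $WW(A,B)$ belongs to the category $\mathsf{Cu}$. We show that it does not. Suprema can fail to exist when both algebras are commutative, and the approximation axiom fails for simple AF algebras. We then construct from order zero maps a bivariant semigroup that lies in $\mathsf{Cu}$ for all separable C\*-algebras. It extends the ordinary Cuntz semigroup, and its composition product makes separable C\*-algebras into a $\mathsf{Cu}$-enriched category. Without nuclearity or simplicity, the new theory classifies unital stably finite algebras up to stable isomorphism, and a unital algebra is $\mathcal Z$-stable exactly when its endomorphism semiring is pure.

## 1. Introduction

Much of the usefulness of the Cuntz semigroup comes from the theorem of Coward, Elliott and Ivanescu [10] that $\mathrm{Cu}(A)$ belongs to the category $\mathsf{Cu}$. Its objects are the positively ordered abelian monoids satisfying the following axioms.

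- **(O1)** Increasing sequences have suprema.
- **(O2)** Every element is the supremum of a $\ll$-increasing sequence.
- **(O3)** Addition preserves $\ll$.
- **(O4)** Addition preserves suprema of increasing sequences.

Here $x'\ll x$ means that every increasing sequence whose supremum dominates $x$ has a term dominating $x'$. An element with $x\ll x$ is called *compact*.

Bosa, Tornetta and Zacharias [6] proposed a bivariant version, intended to do for stably finite algebras what KK-theory does for Kirchberg algebras. Their semigroup $WW(A,B)$ consists of Cuntz classes of order zero maps. It has a composition product, and its *strictly* invertible elements classify unital stably finite algebras. They asked whether $WW(A,B)$ has suprema and lies in $\mathsf{Cu}$. They also asked whether every morphism $\mathrm{Cu}(A)\to\mathrm{Cu}(B)$ comes from an order zero map. The answers are negative, already for commutative algebras.

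**Theorem A.** *There is a compact metrizable space $Y$ such that, for every infinite compact metrizable space $X$:*

1. *$WW(C(X),C(Y))$ contains an increasing sequence of classes of $*$-homomorphisms that has no supremum;*
2. *the pointwise supremum of the induced maps $\mathrm{Cu}(C(X))\to\mathrm{Cu}(C(Y))$ is not induced by any order zero map.*

*Moreover, there are simple unital AF algebras $A$ and $B$ such that $WW(A,B)$ fails (O2).*

The main purpose of this paper is to show that a theory with values in $\mathsf{Cu}$ nevertheless exists. We require the elements that implement a comparison of order zero maps to be bounded. This makes no difference to the resulting semigroup when $A=\mathbb C$. In general it restores Rørdam's cut-down lemma, which is false for $WW$. A completion then produces semigroups $\mathrm{Cu}_b(A,B)$.

**Theorem B.** *For all separable C\*-algebras $A$ and $B$, the semigroup $\mathrm{Cu}_b(A,B)$ belongs to $\mathsf{Cu}$, and $\mathrm{Cu}_b(\mathbb C,B)\cong\mathrm{Cu}(B)$. Every order zero map has a class in it, and classes of $*$-homomorphisms are compact. Composition induces an associative and unital product*
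$$\mathrm{Cu}_b(A,B)\times \mathrm{Cu}_b(B,C)\to \mathrm{Cu}_b(A,C),$$
*which is a $\mathsf{Cu}$-bimorphism.*

The completion adds elements that are not represented by maps. The classification theorem survives this, and the strictness condition of [6] can be dropped.

**Theorem C.** *Let $A$ and $B$ be unital and separable, with $A$ stably finite. Then $A\otimes K\cong B\otimes K$ if and only if $\mathrm{Cu}_b(A,B)$ contains an invertible element. Further, $A\cong B$ if and only if such an element can be chosen to carry $[1_A]$ to $[1_B]$.*

The ordinary Cuntz semigroup does not detect $\mathcal Z$-stability outside the nuclear setting. For example, $C^*_r(F_2)$ has strict comparison [2] but is not $\mathcal Z$-stable. The bivariant theory always detects it.

**Theorem D.** *A unital separable C\*-algebra $A$ is $\mathcal Z$-stable if and only if $\mathrm{Cu}_b(A,A)$ is pure, that is, almost unperforated and almost divisible.*

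The closest earlier construction is the abstract bivariant semigroup $[\![S,T]\!]$ of Antoine, Perera and Thiel [4, 5]. It also belongs to $\mathsf{Cu}$, but $[\![\mathrm{Cu}(A),\mathrm{Cu}(B)]\!]$ depends only on the two ordinary Cuntz semigroups. Our theory maps to it (Corollary 4.3). The completion we use is the one of [3], and the relation $\prec$ below is a bounded version of a relation considered in [6]. The final step in the proof of Theorem C is the intertwining argument of [6]. The deep input to Theorem D is the Kirchberg–Rørdam character criterion, recently proved in [15]. As recalled there, Perera, Thiel and Vilalta had earlier characterized $\mathcal Z$-stability by pureness of the central sequence algebra.

The analogy with KK-theory remains incomplete. We prove no universal coefficient theorem and no continuity under inductive limits. In particular, Theorem C gives no method for constructing invertible elements.

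**Outline of the paper.** Section 2 introduces bounded comparison and defines $\mathrm{Cu}_b$. Sections 3 and 4 prove Theorem B. Section 5 contains the examples for Theorem A, and Section 6 proves Theorems C and D.

**Notation.** C\*-algebras are separable, except for ultrapowers, multiplier algebras and biduals. We write $K$ for the compact operators, $e\in K$ for a minimal projection, and $D_\omega$ for the norm ultrapower of $D$ along a free ultrafilter on $\mathbb N$.

The set of completely positive contractive order zero maps $A\to B\otimes K$ is denoted by $O(A,B)$. A map into $B$ is regarded as a member of $O(A,B)$ through $\iota_B(b)=b\otimes e$. We fix identifications $M_2(K)\cong K\cong K\otimes K$. Other choices change the maps below only by unitary conjugation.

For $\phi,\psi\in O(A,B)$, the relation $\phi\precsim\psi$ means that there are $b_n\in B\otimes K$ with $b_n^*\psi(a)b_n\to\phi(a)$ for all $a\in A$. The associated equivalence is $\sim$. By the stability results of [6], $WW(A,B)=O(A,B)/{\sim}$.

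## 2. Definitions and Properties

Put $D=B\otimes K$. By [19], each $\phi\in O(A,B)$ has a decomposition $\phi=h\pi$. Here $\pi:A\to D^{**}$ is a $*$-homomorphism, and $h$ is a positive contraction commuting with $\pi(A)$. We extend $\pi$ normally to $A^{**}$ and arrange that $\pi(1)$ is the support projection of $h$.

For $f\in C_0((0,1])$, the map $f(\phi)=f(h)\pi$ takes values in $D$. We write $\phi_\varepsilon=(h-\varepsilon)_+\pi$. Then
$$(\phi_\varepsilon)_\delta=\phi_{\varepsilon+\delta},\qquad (\phi\oplus\psi)_\varepsilon=\phi_\varepsilon\oplus\psi_\varepsilon,\qquad \|\phi-\phi_\varepsilon\|\le\varepsilon .$$

**Definition 2.1.** For $\phi,\psi\in O(A,B)$, write $\phi\precsim_b\psi$ if there is a *bounded* sequence $(b_n)$ in $D$ with $b_n^*\psi(a)b_n\to\phi(a)$ for all $a\in A$. Write $\sim_b$ for the associated equivalence.

This is a preorder compatible with direct sums. Conjugation by an isometry in the multiplier algebra of $D$ preserves $\sim_b$-classes, as one sees by multiplying the isometry by an approximate unit.

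**Lemma 2.2.** *Let $\sigma:A\to D^{**}$ be a $*$-homomorphism, and let $T=(T_1,\dots,T_m)$ be commuting positive contractions in $D^{**}\cap\sigma(A)'$. Suppose that $F(T)\sigma(A)\subset D$ for all $F\in C_0((0,1]^m)$. If $F$ and $G$ are positive contractions in $C_0((0,1]^m)$ with $F\le G$, then $F(T)\sigma\precsim_b G(T)\sigma$.*

*Proof.* The functions $R_n=(F/(G+\frac1n))^{1/2}$ are contractions in $C_0((0,1]^m)$, and $\|R_n^2G-F\|\le\frac1n$. Take $b_n=R_n(T)\sigma(u_n)$, where $(u_n)$ is an approximate unit of $A$. ∎

In particular, $\phi_\varepsilon\precsim_b\phi_\delta$ whenever $0\le\delta\le\varepsilon$. Boundedness lets us pass to the ultrapower, where a comparison becomes an exact intertwiner. We regard $D^{**}$ as a subalgebra of $(D_\omega)^{**}$.

**Lemma 2.3.** *Let $\phi=h\pi$ and $\psi=k\rho$ belong to $O(A,B)$. Suppose that $b\in D_\omega$ satisfies $b^*\psi(a)b=\phi(a)$ for all $a\in A$. Then $v=k^{1/2}b$ satisfies*
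$$v^*v=h,\qquad \rho(a)v=v\pi(a)\quad(a\in A).$$

*Proof.* We have $v^*\rho(a)v=h\pi(a)$. Letting $a$ run through an approximate unit gives $v^*v=h$. For $z=\rho(a)v-v\pi(a)$, each of the four terms in the expansion of $z^*z$ equals $\pm h\pi(a^*a)$, and they cancel. ∎

The next result is the analogue of Rørdam's lemma [16, Proposition 2.4]. Remark 5.5 shows that it fails without boundedness.

**Proposition 2.4.** *If $\phi\precsim_b\psi$, then for every $\varepsilon>0$ there is $\delta>0$ such that $\phi_\varepsilon\precsim_b\psi_\delta$.*

*Proof.* A bounded witnessing sequence defines an element $b\in D_\omega$ as in Lemma 2.3, whose notation we keep. Choose $\delta$ with $\delta\|b\|^2<\varepsilon$. Put $g(t)=(t-\delta)_+/t$ and
$$d=v^*g(k)v=b^*(k-\delta)_+b .$$
By Lemma 2.3, $d$ commutes with $\pi(A)$, and
$$b^*\psi_\delta(a)b=d\pi(a),\qquad \|h-d\|\le\delta\|b\|^2<\varepsilon .$$
By [14, Lemma 2.2], the last inequality gives a contraction $r\in C^*(h,d)$ with $r^*dr=(h-\varepsilon)_+$.

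Consider the elements $T\in(D_\omega)^{**}$ that commute with $\pi(A)$ and satisfy $T\pi(A)\subset D_\omega$. They form a C\*-algebra, because every element of $A$ is a product of two elements. This algebra contains $h$ and $d$, and therefore $r$.

For a positive contraction $u\in A$, the element $w=br\pi(u)$ thus lies in $D_\omega$. It has norm at most $\|b\|$, and
$$w^*\psi_\delta(a)w=\phi_\varepsilon(uau)\qquad(a\in A).$$
Let $u$ run through an approximate unit, and lift each $w$ to a sequence of norm at most $\|b\|$. A diagonal choice gives the required witnesses in $D$. ∎

**Definition 2.5.** Write $\phi\prec\psi$ if $\phi\precsim_b\psi_\varepsilon$ for some $\varepsilon>0$.

**Corollary 2.6.** *The relation $\prec$ has the following properties.*

1. *It implies $\precsim_b$ and is compatible with direct sums.*
2. *If $\phi'\precsim_b\phi\prec\psi\precsim_b\psi'$, then $\phi'\prec\psi'$.*
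3. *One has $\phi_{1/n}\prec\phi_{1/(n+1)}\prec\phi$ for all $n$. If $\theta\prec\phi$, then $\theta\prec\phi_{1/n}$ for some $n$.*

*Proof.* Part (2) follows from Proposition 2.4. The rest follows from Lemma 2.2 and the identities for cut-downs. ∎

**Definition 2.7.** For $\phi\in O(A,B)$, put $[\phi]=\{\theta\in O(A,B):\theta\prec\phi\}$. Let $\mathrm{Cu}_b(A,B)$ be the collection of all sets of the form
$$x=\bigcup_n[\phi_n],\qquad \phi_1\prec\phi_2\prec\cdots,$$
ordered by inclusion. We call $(\phi_n)$ a *chain* for $x$. Addition is defined by
$$x+y=\bigcup_{\alpha\in x,\ \beta\in y}[\alpha\oplus\beta].$$

Every term of a chain for $x$ belongs to $x$, and $[\theta]\subset x$ whenever $\theta\in x$. If $(\alpha_n)$ and $(\beta_n)$ are chains for $x$ and $y$, then $(\alpha_n\oplus\beta_n)$ is a chain for $x+y$. Hence $\mathrm{Cu}_b(A,B)$ is a positively ordered abelian monoid. By Corollary 2.6(3), it contains each $[\phi]$, with chain $(\phi_{1/n})$. It follows that $[\phi]+[\psi]=[\phi\oplus\psi]$.

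**Proposition 2.8.** *Let $\phi,\psi\in O(A,B)$.*

1. *One has $\phi\precsim_b\psi\ \Rightarrow\ [\phi]\le[\psi]\ \Rightarrow\ \phi\precsim\psi$.*
2. *If $A$ is unital and $\psi$ is a $*$-homomorphism, these three conditions are equivalent.*
3. *$\mathrm{Cu}_b(\mathbb C,B)\cong\mathrm{Cu}(B)$.*

*Proof.* (1) The first implication is Corollary 2.6(2). If $[\phi]\le[\psi]$, then $\phi_\varepsilon\precsim\psi$ for every $\varepsilon>0$, and so $\phi\precsim\psi$.

(2) If $(b_n)$ witnesses $\phi\precsim\psi$, then so does $(\psi(1)b_n)$. This sequence is bounded, since $b_n^*\psi(1)b_n\to\phi(1)$.

(3) Identify $O(\mathbb C,B)$ with the positive contractions of $B\otimes K$. By Rørdam's lemma, if $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+=r^*(b-\delta)_+r$ for some $r$ and some $\delta>0$. Together with (1), this shows that $[a]\le[b]$ if and only if $a\precsim b$.

Given a chain $(a_n)$, let $a$ represent its supremum in $\mathrm{Cu}(B)$. Each $(a-\varepsilon)_+$ is Cuntz below some $a_n$, so $[a]=\bigcup_n[a_n]$. ∎

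## 3. Further Categorical Aspects

**Theorem 3.1.** *The semigroup $\mathrm{Cu}_b(A,B)$ belongs to $\mathsf{Cu}$. Suprema of increasing sequences are unions, and*
$$x'\ll x\iff x'\le[\theta]\ \text{ for some }\theta\in x. \tag{3.1}$$

*Proof.* Let $x_1\le x_2\le\cdots$, and let $x$ be their union. Any two members of $x$ lie in a common $x_k$, so they are $\prec$-below a common member of $x$. Choose a chain for each $x_k$, and enumerate all their terms as $\theta_1,\theta_2,\dots$. Starting from $\phi_0=0$, choose $\phi_n\in x$ with $\phi_{n-1}\prec\phi_n$ and $\theta_n\prec\phi_n$. Then $(\phi_n)$ is a chain for $x$. This proves (O1), and (O4) follows from the definition of addition.

Suppose that $\theta\in x$ and $x\le\sup_k y_k$. Then $\theta\in y_k$ for some $k$, so $[\theta]\le y_k$. Thus $[\theta]\ll x$. Conversely, $x=\sup_n[\phi_n]$ for any chain $(\phi_n)$ for $x$, so $x'\ll x$ implies $x'\le[\phi_n]$ for some $n$. This proves (3.1).

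For a chain we have $\phi_n\in[\phi_{n+1}]$, so $[\phi_n]\ll[\phi_{n+1}]$. This gives (O2). Finally, $\alpha\in x$ and $\beta\in y$ imply $\alpha\oplus\beta\in x+y$, so (O3) follows from (3.1). ∎

### 3.1. Compact elements

**Proposition 3.2.** *An element of $\mathrm{Cu}_b(A,B)$ is compact if and only if it equals $[\phi]$ for some $\phi$ with $\phi\prec\phi$. In particular, the class of every $*$-homomorphism is compact.*

*Proof.* By (3.1), $x$ is compact exactly when $x\le[\phi]$ for some $\phi\in x$. In that case $x=[\phi]$ and $\phi\prec\phi$. For a $*$-homomorphism $\pi$ we have $\pi_{1/2}=\frac12\pi$, so $\pi\prec\pi$. ∎

## 4. The Composition Product

For $\phi\in O(A,B)$ and $\psi\in O(B,C)$, write
$$\psi\phi=(\psi\otimes\mathrm{id}_K)\circ\phi\in O(A,C).$$
Up to conjugation by multiplier isometries, this operation is associative, distributes over direct sums, and has the maps $\iota_A$ as units.

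**Lemma 4.1.** *Let $\phi,\phi'\in O(A,B)$ and $\psi,\psi'\in O(B,C)$.*

1. *If $\phi\precsim_b\phi'$ and $\psi\precsim_b\psi'$, then $\psi\phi\precsim_b\psi'\phi'$.*
2. *For $\delta>0$, one has $(\psi\phi)_{2\delta}\precsim_b\psi_\delta\phi_\delta\precsim_b(\psi\phi)_{\delta^2}$.*
3. *If $\phi\prec\phi'$ and $\psi\prec\psi'$, then $\psi\phi\prec\psi'\phi'$.*

*Proof.* Write $\Psi=\psi\otimes\mathrm{id}_K=k\rho$ and $\phi=h\pi$.

(1) Let $(b_n)$ be bounded witnesses for $\phi\precsim_b\phi'$. The elements $c_n=k^{1/n}\rho(b_n)$ are bounded and lie in $C\otimes K$. Moreover,
$$c_n^*\Psi(\phi'(a))c_n=k^{1+2/n}\rho\big(b_n^*\phi'(a)b_n\big)\longrightarrow\Psi(\phi(a)).$$
Hence $\psi\phi\precsim_b\psi\phi'$.

Next, let $(d_n)$ be bounded witnesses for $\psi\precsim_b\psi'$, and let $(e_n)$ be an approximate unit of $K$. Then
$$(d_n\otimes e_n)^*(\psi'\otimes\mathrm{id})(z)(d_n\otimes e_n)\longrightarrow\Psi(z)$$
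for elementary tensors $z$, and by boundedness for all $z\in B\otimes K$. Taking $z=\phi'(a)$ gives $\psi\phi'\precsim_b\psi'\phi'$.

(2) Put $H=\rho(h)$ and $\sigma=\rho\circ\pi$. The positive contractions $k$ and $H$ commute with each other and with $\sigma(A)$. For $f,g\in C_0((0,1])$,
$$f(k)g(H)\sigma(a)=f(\Psi)\big(g(\phi)(a)\big)\in C\otimes K.$$
So Lemma 2.2 applies to $T=(k,H)$.

We also have $f(\psi\phi)=f(kH)\sigma$. Indeed, for $f(t)=t^m$ both maps send $a_1\cdots a_m$ to $\psi\phi(a_1)\cdots\psi\phi(a_m)$, and the general case follows by approximation. The claim now follows from the inequalities
$$(st-2\delta)_+\le(s-\delta)_+(t-\delta)_+\le(st-\delta^2)_+\qquad(s,t\in[0,1]).$$

(3) For small $\delta$, parts (1) and (2) give $\psi\phi\precsim_b\psi'_\delta\phi'_\delta\precsim_b(\psi'\phi')_{\delta^2}$. ∎

A *$\mathsf{Cu}$-bimorphism* is a map that preserves zero, addition, order and increasing suprema in each variable, and preserves $\ll$ jointly in the two variables.

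**Theorem 4.2.** *The formula*
$$x\cdot y=\bigcup_{\alpha\in x,\ \beta\in y}[\beta\alpha]$$
*defines a $\mathsf{Cu}$-bimorphism $\mathrm{Cu}_b(A,B)\times\mathrm{Cu}_b(B,C)\to\mathrm{Cu}_b(A,C)$. This product is associative, has the classes $[\iota_A]$ as units, and satisfies $[\phi]\cdot[\psi]=[\psi\phi]$.*

*Proof.* If $(\alpha_n)$ and $(\beta_n)$ are chains for $x$ and $y$, then Lemma 4.1(3) shows that $(\beta_n\alpha_n)$ is a chain for $x\cdot y$. Associativity, additivity and the unit laws hold termwise on chains, up to $\sim_b$. Applying Lemma 4.1(2) to the chains $(\phi_{1/n})$ and $(\psi_{1/n})$ gives $[\phi]\cdot[\psi]=[\psi\phi]$.

The defining formula preserves inclusions and increasing unions in each variable. Finally, if $\alpha\in x$ and $\beta\in y$, then $\beta\alpha\in x\cdot y$ by Lemma 4.1(3). So (3.1) shows that $\ll$ is preserved jointly. ∎

This completes the proof of Theorem B. Multiplication by a compact element preserves $\ll$, so $\mathrm{Cu}_b$ is a bifunctor into $\mathsf{Cu}$, contravariant in the first variable and covariant in the second.

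Taking the first algebra to be $\mathbb C$ gives a pairing $\mathrm{Cu}(A)\times\mathrm{Cu}_b(A,B)\to\mathrm{Cu}(B)$. The class $[\phi]$ acts by the usual induced map $\mathrm{Cu}(\phi)$.

**Corollary 4.3.** *There is a canonical $\mathsf{Cu}$-morphism $\mathrm{Cu}_b(A,B)\to[\![\mathrm{Cu}(A),\mathrm{Cu}(B)]\!]$.*

*Proof.* By [4], $\mathsf{Cu}$-bimorphisms $R\times S\to T$ correspond to $\mathsf{Cu}$-morphisms $R\to[\![S,T]\!]$. Apply this to the pairing above. ∎

## 5. Examples

### 5.1. Commutative C\*-algebras

The obstruction to suprema in $WW$ comes from non-cancellation of vector bundles. All bundles are complex. Let $T_d$ be the bundle of rank $d$ over $S^{2d+1}\subset\mathbb C^{d+1}$ whose fibre at $z$ is $z^\perp$. Then $T_d\oplus\mathbb C$ is trivial. We use three classical facts.

- **(T1)** The clutching class of $T_d$ generates $\pi_{2d}(U(d))\cong\mathbb Z/d!$ [7]. So $T_d$ is nontrivial for $d\ge2$.
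- **(T2)** If $d$ is even, then $T_d$ has no nowhere vanishing section (see [1]).
- **(T3)** For each $R$ there is an integer $b_R\geq 1$ such that $T_{m-1}$ has $R-1$ pointwise independent sections whenever $b_R$ divides $m$ [12, 1].

**Lemma 5.1.** *For every even $R\ge2$ there is a bundle $V$ of even rank $r\ge2$ over a connected finite complex such that:*

1. *$V\oplus\mathbb C^j$ is trivial if and only if $j\ge R$;*
2. *$V$ has no subbundles other than $0$ and $V$.*

*Proof.* Choose an even multiple $m\ge R+2$ of $b_R$, and put $r=m-R$. By (T3), $T_{m-1}\cong V'\oplus\mathbb C^{R-1}$ for a bundle $V'$ of rank $r$. By (T1), $V'$ satisfies (1).

Suppose that $T_r$ splits into two nonzero summands. Its clutching class is then a sum of classes coming from subgroups $U(j)$ and $U(r-j)$, where $0<j<r$. Both subgroups are conjugate into $U(r-1)$. So the clutching class comes from $U(r-1)$, contrary to (T2). Thus $T_r$ satisfies (2).

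Let $V$ be the bundle over $S^{2m-1}\vee S^{2r+1}$ that restricts to $V'$ and $T_r$ on the two spheres. Since $T_r\oplus\mathbb C$ is trivial, $V$ has both properties. ∎

Let $V_1=\mathbb C^2$ over a point $Z_1$, and put $R_1=2$. For $k\ge2$, apply Lemma 5.1 with $R=R_{k-1}$ to obtain a bundle $V_k$ over a complex $Z_k$, and put $R_k=R_{k-1}+\operatorname{rank}V_k$.

Let $Y_m=Z_1\vee\dots\vee Z_m$. For $k\le m$, pull $V_k$ back to $Y_m$ along the retraction onto $Z_k$. The bundle
$$E_n=V_1\oplus\dots\oplus V_n\qquad(n\le m)$$
is trivial on every wedge summand, and hence on $Y_m$. Fix unitary trivializations of all these bundles.

**Lemma 5.2.** *Let $W_k\subset V_k$, for $1\le k\le m$, be subbundles over $Y_m$. If $\bigoplus_kW_k$ is trivial and nonzero, then $W_1\ne0$.*

*Proof.* Suppose that $W_1=0$. For $k\ge2$, restriction to $Z_k$ shows that $W_k$ is $0$ or $V_k$. Let $k$ be the largest index with $W_k\neq0$. Over $Z_k$ the sum equals $V_k\oplus\mathbb C^j$ with $j\le R_{k-1}-2$, and this bundle is nontrivial. ∎

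Let $Y$ be the one-point compactification of $\bigsqcup_mY_m$, with added point $\infty$. Let $X$ be an infinite compact metrizable space. Choose a sequence of distinct points of $X$ converging to a point $x_\infty$, and label its terms as
$$x_{m,k}\ \ (1\le k\le m),\qquad x_m^+,\quad x_m^-\qquad(m\ge1).$$
The points with index $m$ tend to $x_\infty$ uniformly as $m\to\infty$.

Define $*$-homomorphisms $\pi_n:C(X)\to C(Y,K)$ by
$$\pi_n(f)|_{Y_m}=\bigoplus_{k\le\min(n,m)}f(x_{m,k})1_{V_k},\qquad \pi_n(f)(\infty)=f(x_\infty)1_{R_n}.$$
Here $E_{\min(n,m)}$ is identified with the span of the first $R_{\min(n,m)}$ basis vectors through the fixed trivialization.

Fix a strictly positive contraction $s\in K$. Define order zero maps $\psi^\pm$ by
$$\psi^\pm(f)|_{Y_m}=\tfrac1m\pi_m(f)|_{Y_m}\oplus f(x_m^\pm)s,\qquad \psi^\pm(f)(\infty)=0\oplus f(x_\infty)s .$$
All these functions are continuous at $\infty$ by the choice of the points.

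**Lemma 5.3.** *One has $\pi_n\precsim\pi_{n+1}$ and $\pi_n\precsim\psi^\pm$ for every $n$.*

*Proof.* Fix a finite set $F\subset C(X)$ and $\varepsilon>0$. Choose $M>n$ such that each $f\in F$ is within $\varepsilon$ of $f(x_\infty)$ at all points with index $m>M$. We define witnesses separately on the clopen set $Y_1\sqcup\dots\sqcup Y_M$ and on its complement.

On $Y_m$ with $m\le M$, use the inclusion $E_{\min(n,m)}\to E_{\min(n+1,m)}$ for the first comparison. For the second, use $\sqrt m$ times the inclusion $E_{\min(n,m)}\to E_m$. Both comparisons are exact there.

On the complement, use the constant inclusion $\mathbb C^{R_n}\to\mathbb C^{R_{n+1}}$ for the first comparison. For the second, use a constant operator $c$ into the second summand with $c^*sc=1_{R_n}$. The errors on $F$ are at most $2\varepsilon$. ∎

**Theorem 5.4.** *There is no $\phi\in O(C(X),C(Y))$ such that*
$$\pi_n(f)\precsim\phi(f)\precsim\psi^\pm(f)\tag{5.1}$$
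*for all $n$, all $f\in C(X)_+$ and both signs.*

*Proof.* Suppose that $\phi$ exists, and put $h=\phi(1)$. The operator $h(\infty)$ has rank at least $R_n$ for every $n$, so its rank is infinite.

We first describe $h$ on $Y_m$. Put $S=\{x_{m,1},\dots,x_{m,m}\}$. By (5.1), $\phi(f)|_{Y_m}=0$ if $f$ vanishes on $S\cup\{x_m^+\}$ or on $S\cup\{x_m^-\}$. Every function vanishing on $S$ is a sum of two such functions. So $\phi(f)|_{Y_m}$ depends only on $f|_S$.

Choose positive functions $f_1,\dots,f_m$ with disjoint supports such that $f_k(x_{m,k})=1$ and $f_k(x_m^+)=0$. The elements $h_k=\phi(f_k)|_{Y_m}$ are pairwise orthogonal, and their sum is $h|_{Y_m}$. By (5.1), $h_k$ is Cuntz equivalent to the projection onto $V_k$. It therefore has constant finite rank, and its support projection is continuous. Cuntz equivalent projections in $C(Y_m,K)$ are Murray–von Neumann equivalent, so the range of $h_k$ is a bundle isomorphic to $V_k$.

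Now choose three distinct nonzero eigenvalues of the compact operator $h(\infty)$. Surround them by disjoint closed intervals $I_1,I_2,I_3\subset(0,\infty)$, each containing the chosen eigenvalue in its interior and no other point of the spectrum. On a neighbourhood of $\infty$, the spectral projections $q_i(y)=\chi_{I_i}(h(y))$ are continuous and satisfy $\|q_i(y)-q_i(\infty)\|<1$. Hence, for large $m$, their ranges over $Y_m$ are three pairwise orthogonal, nonzero, trivial bundles.

Each $q_i|_{Y_m}$ is a continuous function of the orthogonal sum $\sum_kh_k$. Its range is thus a direct sum of subbundles of the ranges of the $h_k$. By Lemma 5.2, the summand lying in the range of $h_1$ is nonzero for each $i$. This gives three orthogonal nonzero subbundles of a bundle of rank two over a connected space, which is impossible. ∎

*Proof of Theorem A, parts (1) and (2).* By Lemma 5.3, the classes of the $\pi_n$ increase in $WW(C(X),C(Y))$, and both $\psi^+$ and $\psi^-$ are upper bounds. A representative of a supremum would satisfy (5.1). So would any order zero map inducing $\sup_n\mathrm{Cu}(\pi_n)$. Theorem 5.4 excludes both. ∎

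The hypothesis on $X$ is sharp. For finite $X$, additivity [6] gives $WW(C(X),B)\cong\mathrm{Cu}(B)^{|X|}$, which belongs to $\mathsf{Cu}$.

### 5.2. Simple AF algebras

Let $A$ be the simple unital AF algebra whose $K_0$-group is $\mathbb Q^2$, with the strict order and order unit $(1,1)$. Let $\mathcal Q$ be the universal UHF algebra, with trace $\tau$. The two coordinate maps are induced by unital embeddings $\alpha,\beta:A\to\mathcal Q$.

*Proof of the last assertion of Theorem A.* We show that $WW(A,\mathcal Q)$ fails (O2). Put $\Pi(a)=\beta(a)\otimes s$. Each $\beta^{\oplus n}$ has the form $c^*\Pi(\cdot)c$, and each $\Pi_\varepsilon$ is equivalent to some $\beta^{\oplus n}$. So $\Pi$ represents the supremum of the classes of the $\beta^{\oplus n}$.

Let $F\subset A$ be a finite-dimensional unital subalgebra. For large $n$, we have $\tau(\alpha(p))\le n\tau(\beta(p))$ for all minimal projections $p\in F$. Hence there is a partial isometry $v$ with $v^*\beta^{\oplus n}(a)v=\alpha(a)$ for $a\in F$. Since $A$ is AF, it follows that $\alpha\precsim\Pi$.

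Suppose that the class of $\theta$ is way below the class of $\alpha$. Then $\theta\precsim\alpha$, and $\theta\precsim\beta^{\oplus n}$ for some $n$. For rational $\eta\in(0,1)$, choose a projection $p\in A$ of class $(1-\eta,\eta)$. The dimension function of $\tau$ satisfies
$$d_\tau(\theta(1))=d_\tau(\theta(1-p))+d_\tau(\theta(p))\le\eta+n\eta .$$
Letting $\eta\to0$ gives $\theta=0$. So only zero is way below the nonzero class of $\alpha$, and (O2) fails. ∎

**Remark 5.5.** In this example $\alpha\precsim\Pi$, but $\alpha_{1/2}\precsim\Pi_\delta$ holds for no $\delta>0$. Thus Proposition 2.4 needs bounded witnesses.

### 5.3. Cuntz homology

An order zero map $C(X)\to K$ is a weighted direct sum of point evaluations, and its cut-downs are finite such sums. Two finite sums compare under $\precsim_b$ exactly when their multiplicities compare pointwise. Hence $\mathrm{Cu}_b(C(X),\mathbb C)$ is the monoid of countably supported functions $X\to\mathbb N_0\cup\{\infty\}$, with the pointwise order.

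This shows the cost of the construction. Unlike $WW(C(X),\mathbb C)$, this semigroup does not remember the topology of $X$, and it need not be countably based.

## 6. Classification Results

An element $x\in\mathrm{Cu}_b(A,B)$ is *invertible* if there is $y\in\mathrm{Cu}_b(B,A)$ with $x\cdot y=[\iota_A]$ and $y\cdot x=[\iota_B]$. We use two known results.

- If $A$ is unital and stably finite and $a\in(A\otimes K)_+$ has compact Cuntz class, then $0$ is isolated in the spectrum of $a$ [9, Theorem 3.5].
- Suppose that there are unital $*$-homomorphisms in both directions between two separable unital algebras, and that both composites are approximately unitarily equivalent to the identity. Then the algebras are isomorphic [11].

The following theorem contains Theorem C.

**Theorem 6.1.** *Let $A$ and $B$ be unital, with $A$ stably finite. The following are equivalent.*

1. *$A\otimes K\cong B\otimes K$.*
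2. *$\mathrm{Cu}_b(A,B)$ contains an invertible element.*
3. *There are $\phi\in O(A,B)$ and $\psi\in O(B,A)$ with $\psi\phi\sim\iota_A$ and $\phi\psi\sim\iota_B$.*

*If the element in (2), or the map $\phi$ in (3), carries $[1_A]$ to $[1_B]$, then $A\cong B$.*

*Proof.* (1)⇒(2). Let $\gamma:A\otimes K\to B\otimes K$ be an isomorphism, and put $\phi=\gamma\circ\iota_A$ and $\psi=\gamma^{-1}\circ\iota_B$. The flip of $K\otimes K$ is implemented by a multiplier unitary. So $\psi\otimes\mathrm{id}_K$ is unitarily conjugate to $z\mapsto\gamma^{-1}(z)\otimes e$, and $\psi\phi\sim_b\iota_A$. Likewise $\phi\psi\sim_b\iota_B$.

(2)⇒(3). Let $x$ have inverse $y$. Multiplication by $x$ is an order isomorphism $\mathrm{Cu}_b(A,A)\to\mathrm{Cu}_b(A,B)$. It sends the compact element $[\iota_A]$ to $x$, so $x$ is compact. The same holds for $y$. By Proposition 3.2, $x=[\phi]$ and $y=[\psi]$ for order zero maps $\phi$ and $\psi$. These satisfy (3) by Theorem 4.2 and Proposition 2.8(1).

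(3)⇒(1). Equivalent order zero maps induce the same map on classes of positive matrices. Since the induced maps preserve suprema, they agree on the whole Cuntz semigroup. Thus $\mathrm{Cu}(\phi)$ and $\mathrm{Cu}(\psi)$ are mutually inverse order isomorphisms.

We claim that $B$ is stably finite. An infinite projection over $B$ would give a compact $c\in\mathrm{Cu}(A)$ and some $d\neq0$ with $c+d=c$. But then $c$ is the class of a projection, and that projection is infinite by [13, Lemma 3.1]. This proves the claim.

The classes of $\phi(1)$ and $\psi(1)$ are compact, so both elements have $0$ isolated in their spectra. The supporting $*$-homomorphisms $\pi$ of $\phi$ and $\rho$ of $\psi$ therefore take values in $B\otimes K$ and $A\otimes K$. Conjugating by $\phi(1)^{1/2}$ and by its inverse in the support corner gives $\phi\sim_b\pi$. Similarly $\psi\sim_b\rho$. By Lemma 4.1(1) and Proposition 2.8(2),
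$$\rho\pi\sim_b\iota_A,\qquad \pi\rho\sim_b\iota_B .$$

Put $p=\pi(1)$ and $B_0=p(B\otimes K)p$. The projection $\pi\rho(1)$ is full and lies in the ideal generated by $p$. So $p$ is full, and $B_0\otimes K\cong B\otimes K$ by [8]. Let $j:B_0\to B\otimes K$ be the inclusion, and let $\pi_0:A\to B_0$ be the corestriction of $\pi$.

The projections $\rho\pi(1)$ and $\iota_A(1)$ are Cuntz equivalent. By stable finiteness they are Murray–von Neumann equivalent. Conjugating $\rho j$ by a partial isometry that implements this equivalence gives a unital $*$-homomorphism $\rho_0:B_0\to A$ with $\rho_0\sim_b\rho j$. Then
$$\rho_0\circ\pi_0\sim_b\rho\pi\sim_b\iota_A,\qquad j\circ\pi_0\circ\rho_0\sim_b\pi\rho j\sim_b j .$$

Cut the witnesses down to the corners $A$ and $B_0$. They then satisfy $b_n^*b_n\to1$. Since both corners are finite, the witnesses can be replaced by unitaries. So both composites of $\pi_0$ and $\rho_0$ are approximately inner, and $A\cong B_0$. This proves (1).

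If $\mathrm{Cu}(\phi)$ carries $[1_A]$ to $[1_B]$, then $p$ is equivalent to $\iota_B(1)$, and $B_0\cong B$. ∎

### 6.1. Jiang–Su stability

A semigroup in $\mathsf{Cu}$ is *almost unperforated* if $(k+1)x\le ky$ implies $x\le y$. It is *almost divisible* if, for all $x'\ll x$ and $k\ge1$, there is $y$ with $ky\le x$ and $x'\le(k+1)y$.

We use the main theorem of [15]: *a nonzero unital separable C\*-algebra $A$ is $\mathcal Z$-stable if and only if $A_\omega\cap A'$ has no characters.* The following result contains Theorem D.

**Theorem 6.2.** *Let $A$ be nonzero and unital, and write $1=[\iota_A]$. The following are equivalent.*

1. *$A\cong A\otimes\mathcal Z$.*
2. *$\mathrm{Cu}_b(A,B)$ and $\mathrm{Cu}_b(B,A)$ are pure for every $B$.*
3. *$\mathrm{Cu}_b(A,A)$ is pure.*
4. *There are $x_1,\dots,x_N\in\mathrm{Cu}_b(A,A)$ with $2x_i\le1$ for all $i$ and $1\le x_1+\dots+x_N$.*

*Proof.* (1)⇒(2). By [18, Theorem 2.2], there is an isomorphism $\gamma:A\otimes\mathcal Z\to A$ such that $a\mapsto\gamma(a\otimes1)$ is approximately unitarily equivalent to $\mathrm{id}_A$. For a positive contraction $z\in\mathcal Z\otimes K$, put $\mu_z(a)=(\gamma\otimes\mathrm{id})(a\otimes z)$.

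This assignment preserves direct sums, and it satisfies $[\mu_{1\otimes e}]=1$ and $(\mu_z)_\varepsilon=\mu_{(z-\varepsilon)_+}$. By Rørdam's lemma, $z\precsim z'$ implies $[\mu_z]\le[\mu_{z'}]$.

For each $k$ there is $z$ with $k[z]\le[1_{\mathcal Z}]\le(k+1)[z]$ [17, Lemma 4.2]. So $u=[\mu_z]$ satisfies $ku\le1\le(k+1)u$. For $x\in\mathrm{Cu}_b(B,A)$, we obtain
$$k(x\cdot u)\le x\le(k+1)(x\cdot u),$$
which gives almost divisibility. If $(k+1)x\le ky$, then
$$x\le\big((k+1)x\big)\cdot u\le(ky)\cdot u\le y .$$
For $\mathrm{Cu}_b(A,B)$, multiply by $u$ on the other side.

(2)⇒(3) is trivial.

(3)⇒(4). Since $1\ll1$, there is $x$ with $2x\le1\le3x$. Take $x_1=x_2=x_3=x$.

(4)⇒(1). As $\iota_A\in[\iota_A]$, there are $\theta_i\in x_i$ with $\iota_A\precsim_b\theta_1\oplus\dots\oplus\theta_N$. We also have $\theta_i\oplus\theta_i\precsim_b\iota_A$. Write $\theta_i=h_i\pi_i$, where $h_i=\theta_i(1)$.

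Identify $A_\omega$ with the corner of $(A\otimes K)_\omega$ cut by $1_A=\iota_A(1)$. Applying Lemma 2.3 to $\theta_i\oplus\theta_i\precsim_b\iota_A$ gives elements $v_{i1},v_{i2}\in 1_A(A\otimes K)_\omega$ with
$$v_{ir}^*v_{is}=\delta_{rs}h_i,\qquad av_{ir}=v_{ir}\pi_i(a)\quad(a\in A).$$
Applying it to $\iota_A\precsim_b\bigoplus_i\theta_i$ gives a column $w=(w_i)$ over $(A\otimes K)_\omega1_A$ such that the elements $t_i=h_i^{1/2}w_i$ satisfy
$$\sum_it_i^*t_i=1_A,\qquad \pi_i(a)t_i=t_ia\quad(a\in A).$$
Consequently the elements
$$c_i=v_{i1}v_{i1}^*,\qquad z_i=v_{i1}v_{i2}^*,\qquad y_i=v_{i1}t_i$$
all belong to $A_\omega\cap A'$. They satisfy $z_i^2=0$, $z_iz_i^*=c_i^2$ and $y_iy_i^*\le c_i$. A character of $A_\omega\cap A'$ would therefore vanish on every $z_i$, then on every $c_i$, and then on every $y_i$.

On the other hand, put $h=\bigoplus_ih_i$ and $C=\|w\|$. Then $w^*hw=1_A$ and $\sum_iy_i^*y_i=w^*h^2w$. The inequality $2h\le C^{-2}+C^2h^2$ gives
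$$\sum_iy_i^*y_i\ge C^{-2}\,1_A .$$
So $A_\omega\cap A'$ has no characters, and $A$ is $\mathcal Z$-stable by [15]. ∎
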